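\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ecc}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Free boundary Gauss curvature flows in convex domains]{Free boundary flows by powers of the Gauss curvature in convex domains}
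\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strictly convex hypersurfaces that move with speed $K^\alpha$ and meet the boundary of a smooth, bounded, uniformly convex domain in $\R^{n+1}$ at right angles. For every $\alpha>0$ the solution stays smooth until the enclosed volume vanishes. It contracts to a round half-point for $\alpha>\frac13$ in every dimension, and in the full range $\alpha>\frac14$ when $n=2$. No pinching or smallness is assumed. At the affine exponent $\alpha=\frac1{n+2}$ we prove convergence to a half-ellipsoid when $n=2$ or the domain is a ball. Below this exponent, convergence to a hemisphere fails in every domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed strictly convex hypersurface of $\R^{n+1}$ that moves inward with speed $K^\alpha$, where $K$ is the Gauss curvature and $\alpha>0$, shrinks to a point in finite time \cite{Tso,Chow}. Its final shape is governed by the affine exponent $\frac1{n+2}$. For $\alpha>\frac1{n+2}$ the point is round. For $n=2$ and $\alpha=1$ this was conjectured by Firey \cite{Firey} and proved by Andrews \cite{And99}. In general it follows from the convergence to self-similar solutions, due to Andrews \cite{And00}, Guan--Ni \cite{GN} and Andrews--Guan--Ni \cite{AGN}, and from the classification of these solutions by Brendle--Choi--Daskalopoulos \cite{BCD}. For $\alpha=\frac1{n+2}$ the limit is an ellipsoid \cite{And96}. For smaller $\alpha$, a sufficiently eccentric body never becomes round \cite[\S2]{AGN}.

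For hypersurfaces with free boundary, what is known depends on the support hypersurface. Stahl \cite{StahlC} proved that convex solutions of mean curvature flow supported on a hyperplane or a sphere shrink to round half-points. General convex supports were treated by Langford--Zhu \cite{LZ} for curves, and by Hirsch--Li \cite{HL} for surfaces whose principal curvatures exceed a constant depending on the support. Mei--Wang--Weng \cite{MWW} studied a capillary Gauss curvature flow supported on a hyperplane.

The work closest to ours is that of Luo--Wei--Zhou \cite{LWZ} on the $K^\alpha$-flow in the unit ball. They proved contraction to a boundary point for all $\alpha>0$, and convergence to a hemisphere for $\alpha>\frac1{n+2}$. Their curvature estimates use the umbilicity of the sphere, and their asymptotic analysis uses a conformal map onto a half-space. We know of no earlier result for this flow with a non-umbilic support, or with a curved support at the affine exponent. This paper addresses both.

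\subsection{Main results}

Let $n\ge2$, and let $\cD\subset\R^{n+1}$ be a smooth bounded domain. We assume that its boundary $S$, with outward normal $N$, has positive definite second fundamental form $A$. A \emph{strictly convex free boundary hypersurface} is a smooth, compact, connected, embedded hypersurface $M\subset\overline\cD$ with positive principal curvatures, such that $M\cap S=\partial M\neq\emptyset$, $M$ is orthogonal to $S$, and $M$ together with a region $\Gamma\subset S$ bounds a convex body $\Omega$. With $\nu$ the outward normal of $\Omega$ along $M$, the flow is
\begin{equation}\label{flow}
\begin{cases}
\partial_tX=-K^\alpha\nu&\text{in }M\times[0,T),\\
X\in S,\quad\ip{\nu}{N}=0&\text{on }\partial M\times[0,T).
\end{cases}
\end{equation}
As in \cite{LWZ}, short-time existence and uniqueness follow by writing \eqref{flow} as a Neumann problem in the coordinates of \cite{StahlR}. The solution is smooth for $t>0$. The bodies $\Omega_t$ are nested, and they remain convex because they are locally convex. We let $T$ be the maximal time of smooth strictly convex existence, and put
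\[
\varrho(t)=\big((1+n\alpha)(T-t)\big)^{1/(1+n\alpha)}.
\]

\begin{theorem}\label{thmA}
Let $\alpha>0$, and let $M_0$ be any strictly convex free boundary hypersurface in $\cD$. Then $T<\infty$ and $|\Omega_t|\to0$ as $t\to T$. If $n\le3$ or $\alpha>\frac13$, then $M_t$ contracts to a point of $S$.

Suppose further that $\alpha\ge\frac1{n+2}$ and that one of the following holds:
\begin{center}
\textup{(a)} $n=2$;\qquad\textup{(b)} $\alpha>\frac13$;\qquad\textup{(c)} $\cD$ is a ball.
\end{center}
Then $M_t$ contracts to a point $p\in S$, and $(M_t-p)/\varrho(t)$ converges smoothly to $\partial E\cap\{\ip{x}{N(p)}\le0\}$. If $\alpha>\frac1{n+2}$, then $E$ is the unit ball. If $\alpha=\frac1{n+2}$, then $E$ is an ellipsoid of the same volume, centered at the origin and symmetric about $N(p)^\perp$.
\end{theorem}

Case (c) with $\alpha>\frac1{n+2}$ is the convergence theorem of \cite{LWZ}, of which we obtain a different proof. Case (b) includes the Gauss curvature flow in every dimension and every uniformly convex domain. Case (a) covers the whole range of exponents for surfaces, as the next theorem shows. Let $d$ and $r$ be the diameter and inradius of $\Omega_t$, and call $\ecc=d/r$ its \emph{eccentricity}.

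\begin{theorem}\label{thmB}
Let $n\ge2$, $\cD$ and $R\ge1$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\alpha\ge\frac1{n+2}$, there is $\eps>0$ such that the last conclusion of Theorem \ref{thmA} holds whenever $d(0)\le\eps$ and $\ecc(0)\le R$. For $\alpha=\frac1{n+2}$ the limit need not be a hemisphere.
\item[(ii)] If $\alpha<\frac1{n+2}$, there is a solution with $\ecc(t)>R$ for all $t<T$.
\end{enumerate}
\end{theorem}

We expect that the alternatives (a)--(c) can be dropped, but we have not proved this. Convergence for arbitrary initial data remains open when $n\ge3$, $\frac1{n+2}\le\alpha\le\frac13$ and $\cD$ is not a ball. Outside the ball, contraction to a point also remains open when $n\ge4$ and $\alpha\le\frac13$.

\subsection{Discussion of the proof}

On a non-umbilic support, the conormal derivative of a tangential principal curvature contains a term $\nabla^SA$ of no fixed sign. The smallest principal curvature therefore satisfies no useful boundary inequality. We estimate instead
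\[
K^{-1}\prod_{i=1}^n\max\{\tilde\kappa_i,L\},
\]
where $L$ is large and $\tilde\kappa_i$ are the eigenvalues of a bounded perturbation of the second fundamental form. This quantity dominates the largest principal radius, but only $K$ and the large curvatures are differentiated. The perturbation is the one used by Edelen \cite{Ede} and Hirsch--Li \cite{HL}, and the reduction to a double normal estimate follows Lions--Trudinger--Urbas \cite{LTU}. The remaining boundary terms are absorbed by a convex function whose outward derivative is negative along the wetted region. We construct it from an earlier time slice of the flow, and this is why no smallness is needed.

Next we control the eccentricity, using two integral quantities. The entropy of \cite{AGN}, computed over a hemisphere, is almost monotone for $\alpha>\frac13$ however eccentric the body is. For $\alpha\le\frac13$ we use the quantity of Andrews \cite{And00}, which was shown in \cite{LWZ} to be monotone in the ball. Its derivative contains a boundary term, and for surfaces the main part of that term has the right sign when $\alpha\le\frac13$. At the affine exponent we also use the quantitative Brunn--Minkowski inequality of \cite{FMP}.

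Finally, once the body is small and not too eccentric, we trap it between two closed solutions shifted across $S$. An iteration based on the linearization at the sphere then gives convergence.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the boundary identities and evolution equations. Section \ref{sec:contr} contains the curvature estimates and the contraction to a point. The eccentricity is estimated in Section \ref{sec:ecc}. Section \ref{sec:conv} proves convergence and completes the proofs of both theorems.

\section{Boundary geometry and evolution equations}\label{sec:prelim}

We write $h$ for the second fundamental form of $M_t$, $\kappa_1\le\dots\le\kappa_n$ for its eigenvalues, and $H$ for their sum. Put $b=h^{-1}$, $|\eta|_b^2=b^{ij}\eta_i\eta_j$, $G=K^\alpha$, $u_p=\ip{X-p}{\nu}$, and
\[
\cL=\frac1{\alpha G}\,\partial_t-b^{ij}\nabla_i\nabla_j .
\]
The letters $c,C,\gamma$ denote positive constants that may change from line to line. The outward conormal of $\partial M_t$ is $\mu=N$. Since $M_t$ has positive sectional curvature and strictly convex boundary, it is a disc by the soul theorem. In particular $\Gamma_t=\Omega_t\cap S$ is connected.

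\subsection{Boundary identities}

\begin{lemma}
Let $\{e_j\}$ be an orthonormal basis of $T\partial M_t$, let $v\in T\partial M_t$, and let $p\in\overline\cD$. Then
\begin{gather}
h(v,\mu)=-A(v,\nu),\label{B1}\\
\nabla_\mu h(v,v)=A(v,v)h_{\mu\mu}+A(\nu,\nu)h(v,v)-2\sum_jA(v,e_j)h(v,e_j)-\nabla^S_vA(v,\nu),\label{B2}\\
\nabla_\mu G=A(\nu,\nu)G,\qquad\nabla_\mu u_p\ge-|A|\,|X-p|.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\ip\nu N=0$ along $v$ gives \eqref{B1}. Differentiating it in time, with $\partial_t\nu=\nabla G$, gives the formula for $G$. If $v$ is the velocity of a geodesic of $\partial M_t$, then $D_vv=-h(v,v)\nu-A(v,v)N$. Hence
\begin{align}
v\big(h(v,\mu)\big)&=\nabla_vh(v,\mu)-A(v,v)h_{\mu\mu}+\sum_jA(v,e_j)h(v,e_j),\notag\\
v\big(A(v,\nu)\big)&=\nabla^S_vA(v,\nu)-h(v,v)A(\nu,\nu)+\sum_jA(v,e_j)h(v,e_j).\label{B4}
\end{align}
The sum vanishes by \eqref{B1}, and the Codazzi equation gives \eqref{B2}. Finally,
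\[
\nabla_\mu u_p=h_{\mu\mu}\ip{X-p}N-\sum_jA(e_j,\nu)\ip{X-p}{e_j},
\]
and the first term is nonnegative.
\end{proof}

\subsection{Interior evolution equations}

Components are taken in an orthonormal frame that is parallel along geodesics from the point under consideration, and is transported in time so that $\partial_te_i=-(\nabla_iG)\nu$ in $\R^{n+1}$. Put $T_{ijk}=\nabla_ih_{jk}$ and $y=\nabla\log K$. The Gauss--Weingarten relations and the standard evolution equations (see \cite{And00,LWZ}) give
\begin{gather}
\cL X=(n-\alpha^{-1})\nu,\qquad\cL\nu=H\nu,\qquad\cL e_i=h_{ij}e_j,\label{E1}\\
\cL G=HG,\qquad\cL u_p=Hu_p-(n+\alpha^{-1}),\label{E2}\\
\cL h_{ij}=\alpha y_iy_j-b^{kl}b^{mp}T_{ikm}T_{jlp}+Hh_{ij}+(\alpha^{-1}-n)(h^2)_{ij}.\label{E3}
\end{gather}
For a function $f$ on $\R^{n+1}$ we get $\cL f=(n-\alpha^{-1})\partial_\nu f-b^{ij}D^2f(e_i,e_j)$. More generally, since $H+\tr b\ge2n$, a function $f(X,\nu,e_1,\dots,e_n)$ with bounded $C^2$ norm satisfies
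\begin{equation}\label{E4}
|\cL f|+|\nabla f|_b^2\le C(H+\tr b).
\end{equation}
By \eqref{B3} and \eqref{E2}, $\frac{\dd}{\dd t}\min G\ge n\alpha(\min G)^{2+1/(n\alpha)}$. Thus $G$ has a positive lower bound, and $T<\infty$. Also
\begin{equation}\label{AB}
Z=(1+n\alpha)tG+u_p\quad\text{satisfies}\quad\cL Z=HZ .
\end{equation}
For closed solutions and interior points $p$ this gives the bound $Z\ge\min u_p(\cdot,0)$ of \cite{And00}.

The next computation underlies the local curvature bound of \cite{CDKL}.

\begin{lemma}\label{lem:super}
Let $\omega=(n-1+\alpha^{-1})^{-1}$. At each interior point, $\kappa_1^\omega$ is touched from above by a smooth function $f$ with $\cL f>0$ at that point. In particular $\min\kappa_1$ is nondecreasing on closed solutions.
\end{lemma}

\begin{proof}
Diagonalize $h$ at the point and take $f=(b^{11})^{-\omega}$. Put $\hat T_{ijk}=T_{ijk}/\sqrt{\kappa_i\kappa_j\kappa_k}$ and $\hat y_1=\sum_i\hat T_{1ii}$. By \eqref{E3},
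\[
\frac{\cL f}{\omega f}=\alpha\hat y_1^2+\sum_{i,j}\hat T_{1ij}^2-(1+\omega)\sum_i\hat T_{11i}^2+H-(n-\alpha^{-1})\kappa_1 .
\]
For $i\ge2$, the term $\hat T_{11i}^2$ occurs twice in the double sum, and $\omega\le1$. The Cauchy--Schwarz inequality gives $\omega\hat T_{111}^2\le\alpha\hat y_1^2+\sum_{i\ge2}\hat T_{1ii}^2$. Since $H\ge n\kappa_1$, the right side is positive.
\end{proof}

\subsection{The support function}

Put
\[
V=|\Omega_t|,\qquad I=\int_{M_t}G=-\frac{\dd V}{\dd t},\qquad s=-\frac1{n+1}\log V,\qquad q=\frac1\alpha-1 .
\]
We also regard $u_p$ as the support function of $\Omega_t-p$ on all of $\Sph^n$. It is nonincreasing and locally Lipschitz in $t$. In the interior of the Gauss image $U_t=\nu(M_t)$ it satisfies $\partial_tu_p=-G$. The normal cone of $\Omega_t$ at $x\in\Gamma_t$ is generated by $N$ and, on the edge, by $\nu$. Hence
\begin{equation}\label{cone}
\ip\xi{N(x)}\ge0\quad\text{if $\xi$ is an outer normal of $\Omega_t$ at $x\in\Gamma_t$.}
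\end{equation}
The following inequality is the one behind the entropy monotonicity of \cite{AGN}.

\begin{lemma}\label{lem:holder}
If $p$ is interior to $\Omega_t$, then $\int_{U_t}u_p^{-q-1}(-\partial_su_p)\ge\int_{U_t}u_p^{-q}$.
\end{lemma}

\begin{proof}
Let $\dd m=u_pK^{-1}\dd\xi$ on $U_t$, and let $g=G/u_p$. By the divergence theorem,
\[
\int\dd m=(n+1)V-\int_{\Gamma_t}\ip{x-p}N\le(n+1)V .
\]
Also $\int g\,\dd m=I$ and $g^{1/\alpha}\dd m=u_p^{-q}\dd\xi$. Now use $\int g^{1+1/\alpha}\dd m\int\dd m\ge\int g\,\dd m\int g^{1/\alpha}\dd m$ and $\dd s/\dd t=I/((n+1)V)$.
\end{proof}

\section{Finite-time contraction to a boundary point}\label{sec:contr}

\subsection{A convex weight}

\begin{lemma}\label{lem:weight}
For each $t_1\in(0,T)$ there is a smooth function $\phi$ on $\R^{n+1}$ with $D^2\phi\ge\operatorname{Id}$, such that $\partial_N\phi\le-1$ on $\Gamma_{t_1}$.
\end{lemma}

\begin{proof}
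Fix $t_0\in(0,t_1)$ and consider the convex function
\[
f(x')=\max_{x\in M_{t_0}}\ip{x'-x}{\nu(x)} .
\]
Let $x'\in\Gamma_{t_1}$, so that $x'\in\Omega_{t_0}\setminus M_{t_0}$ and $f(x')\le0$. Let $x$ be a maximizer. If $x\in\partial M_{t_0}$, the first order condition reads $h((x'-x)^\top)=\lambda\mu$ with $\lambda\ge0$. Then $\ip{x'-x}{N(x)}=\lambda b(\mu,\mu)\ge0$, which contradicts the strict convexity of $\cD$.

So $x$ is an interior point, and $x'-x=f(x')\nu(x)$ with $f(x')<0$. Since $\ip{x-x'}{N(x')}<0$, we get $\ip{\nu(x)}{N(x')}<0$. Thus every subgradient of $f$ at $x'$ has negative product with $N(x')$. The subdifferential is upper semicontinuous and $\Gamma_{t_1}$ is compact, so a mollification $\tilde f$ of $f$ satisfies $\partial_N\tilde f\le-c$ on $\Gamma_{t_1}$. Take $\phi=C\tilde f+\frac12|x|^2$.
\end{proof}

\subsection{Curvature estimates}

We state the estimates for dilated domains, so that they apply to blow-up sequences as well.

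\begin{proposition}\label{prop:reg}
Let $\lambda,R\ge1$ and $R^{-1}\le\tau\le R$. Let $M_t$, $0\le t\le\tau$, be a smooth solution of \eqref{flow} in $\lambda\cD$. Suppose that
\begin{enumerate}
\item[(i)] $B_{1/R}(p)\subset\Omega_t\subset B_R(p)$ and $G\ge R^{-1}$ for all $t$;
\item[(ii)] some smooth $\phi$ satisfies $D^2\phi\ge\operatorname{Id}$ and $\|\phi\|_{C^2}\le R$ on $\Omega_0$, and $\partial_N\phi\le-1$ on $\Gamma_0$.
\end{enumerate}
Then $C^{-1}\le\kappa_i\le C$ and $|\nabla^kh|\le C_k$ for $t\ge\frac34\tau$. The constants depend only on $n,\alpha,\cD,R$ and $k$. The same holds for closed solutions satisfying \textup{(i)}.
\end{proposition}

\begin{proof}
Fix a smooth uniformly concave function on $\overline\cD$ that vanishes on $S$ and has unit gradient there. Rescaling it gives such a function $\rho$ for $\lambda\cD$. With $\eps=1/\lambda$, it satisfies
\[
D^2\rho\le-c\,\eps\operatorname{Id},\qquad|D^k\rho|\le C_k\eps^{k-1}\ \ (k\ge1),\qquad\rho(p)\ge c .
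\]
Write $u=u_p$ and $\zeta=-(D^2\rho\,\nu)^\top$.

\medskip\noindent\textbf{Step 1. The double normal estimate.}
The function $w=\ip{D\rho}\nu$ vanishes on $\partial M$, and by \eqref{E1} it satisfies
\[
\nabla w=h\nabla\rho-\zeta,\qquad\cL w\le Hw+C+C\eps^2\tr b .
\]
Put $\theta=w/u$ and $\chi=k^{-1}\log(1+m\rho/t)$. Primes denote derivatives in $\rho$, so that $\chi''=-k\chi'^2$. We claim that $\theta\le\chi$ if $k$ is large and $m$ is large in terms of $k$. This holds on $\partial M$. It also holds for small $t$, because $|w|/\rho$ is bounded for a smooth solution.

Suppose that $\chi-\theta$ has a negative minimum. It is attained at an interior point with $t>0$, where $0<\chi<\theta\le C$. There $m\rho/t\le e^{Ck}$. By taking $m$ large we may therefore assume that $\rho\le\min\{t,\rho(p)/2\}$ and that $\chi'$ is as large as we wish. By the concavity of $\rho$,
\begin{equation}\label{R1}
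\ip{X-p}{\nabla\rho}=\ip{X-p}{D\rho}-wu\le\rho-\rho(p)\le-c .
\end{equation}
In particular $|\nabla\rho|\ge c$. Since $\nabla\theta=\chi'\nabla\rho$ and $b\nabla u=(X-p)^\top$,
\[
\cL\theta=\frac{\cL w-\theta\cL u}u+\frac{2\chi'}u\ip{X-p}{\nabla\rho}\le C+C\eps^2\tr b .
\]
The same gradient condition reads $u\chi'\nabla\rho=h\big(\nabla\rho-\theta(X-p)^\top\big)-\zeta$. Pair it with $b\nabla\rho$, and use \eqref{R1}, $|\zeta|\le C\eps$ and Young's inequality. This gives
\[
\chi'^2|\nabla\rho|_b^2\ge c\chi'-C\eps^2\tr b .
\]
At fixed $\rho$ we have $\partial_t\chi=-\rho\chi'/t\ge-\chi'$. Moreover $G\ge R^{-1}$ and $\cL\rho\ge c\,\eps\tr b-C$. Therefore
\[
0\ge\cL(\chi-\theta)\ge\chi'(ck-C)+\eps\,(c\chi'-Ck)\tr b .
\]
This is impossible for suitable $k$ and $m$, and the claim follows. On the boundary $-\nabla_\mu w=h_{\mu\mu}+O(\eps)$. Differentiating $w\le u\chi$ there gives
\begin{equation}\label{R2}
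h_{\mu\mu}\le C\qquad\text{for }t\ge\tau/8 .
\end{equation}

\medskip\noindent\textbf{Step 2. A lower bound for the principal curvatures.}
Let $g$ be the induced metric, and put
\[
P=C_0g-\nabla\rho\otimes\zeta-\zeta\otimes\nabla\rho,\qquad\tilde h=h+P ,
\]
with $C_0$ chosen so that $g\le P\le Cg$. On the boundary $\nabla\rho=-\mu$, and $\zeta(v)=A(v,\nu)$ for $v\in T\partial M$. By \eqref{B1}, $\mu$ is then an eigenvector of $\tilde h$, and by \eqref{R2} its eigenvalue is bounded. Let $\tilde\kappa_i$ be the eigenvalues of $\tilde h$. For $t>\tau/8$ consider
\[
Q=\sum_{i=1}^n\log\max\{\tilde\kappa_i,L\}-\log K+\Lambda\phi+n\log(t-\tau/8).
\]
We shall fix $\Lambda$ first and then $L$, both large.

At a maximum point of $Q$, let $e_1,\dots,e_k$ be orthonormal eigenvectors belonging to the eigenvalues $\tilde\kappa_a\ge L$, where $0\le k\le n$. Extend them as in Section \ref{sec:prelim}, and put $F=\log\det(\tilde h_{ac})_{a,c\le k}$. A principal minor of order $k$ is at most the product of the $k$ largest eigenvalues. So we may replace the sum in $Q$ by the smooth function $F+(n-k)\log L$ without changing the maximum or its location.

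Suppose that the point lies on $\partial M$. As $L>\tilde h_{\mu\mu}$, the vectors $e_a$ are tangent to $\partial M$. By \eqref{B1} and \eqref{R2}, $|h\mu|\le C$, and hence $|\nabla_\mu P|\le C$. Since $|he_a|\le\tilde\kappa_a+C$, \eqref{B2} gives $\nabla_\mu\tilde h_{aa}\le C\tilde\kappa_a$. Also $\nabla_\mu K\ge0$. Thus $\nabla_\mu Q\le C-\Lambda$, which is negative once $\Lambda$ is large. So the maximum is interior.

There we have
\[
\cL F=\sum_{a\le k}\frac1{\tilde\kappa_a}\Big(\cL h_{aa}+\cL P_{aa}+\sum_{c\le k}\frac{|\nabla\tilde h_{ac}|_b^2}{\tilde\kappa_c}\Big).
\]
For covectors $\eta,\eta'$,
\[
\tilde h^{-1}(\eta+\eta',\eta+\eta')\le(h+g)^{-1}(\eta+\eta',\eta+\eta')\le|\eta|_b^2+|\eta'|^2 .
\]
Applying this to $\eta=\nabla_ih(e_a,\cdot)$ and $\eta'=\nabla_iP(e_a,\cdot)$ in a frame that diagonalizes $b$, we obtain
\[
\sum_{c\le k}\frac{|\nabla\tilde h_{ac}|_b^2}{\tilde\kappa_c}\le b^{ij}b^{lm}T_{ail}T_{ajm}+\sum_{c\le n}|\nabla P_{ac}|_b^2 .
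\]
The first term on the right cancels against \eqref{E3}, and the terms containing $P$ are controlled by \eqref{E4}. Furthermore,
\[
\sum_{a\le k}\frac{y_a^2}{\tilde\kappa_a}\le|y|_b^2,\qquad\sum_{a\le k}\frac{h_{aa}}{\tilde\kappa_a}\le k,\qquad\sum_{a\le k}\frac{(h^2)_{aa}}{\tilde\kappa_a}=H+O(L).
\]
Finally $\cL\log K=H/\alpha+\alpha|y|_b^2$ and $\cL\phi\le C-\tr b$. Altogether,
\[
0\le\cL Q\le-(n-k)H+CL+\frac CL(H+\tr b)+\Lambda(C-\tr b)+\frac C{t-\tau/8}.
\]
Fix $L$ large. If $k<n$, we conclude that $\tr b\le C/(t-\tau/8)$ at this point. If $k=n$, then $\kappa_1\ge L-C\ge1$, and the same bound holds. Since
\[
1\le\frac{\max\{\tilde\kappa_i,L\}}{\kappa_i}\le1+\frac{CL}{\kappa_i},
\]
the maximum of $Q$ is bounded. At every point the product of these ratios is at least $1/\kappa_1$. Hence $\kappa_1\ge c$ for $t\ge\tau/4$.

\medskip\noindent\textbf{Step 3. An upper bound for the speed.}
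Following Tso \cite{Tso}, put $v=u-\frac1{2R}$ and consider
\[
Q=\log G-\log v+\Lambda\phi+n\alpha\log(t-\tau/4).
\]
By \eqref{B3}, a large $\Lambda$ excludes a boundary maximum. At an interior maximum $\nabla\log G=\nabla\log v-\Lambda\nabla\phi$. By Step 2,
\[
|\nabla\log G|_b^2-|\nabla\log v|_b^2=-\frac{2\Lambda}v\ip{X-p}{\nabla\phi}+\Lambda^2|\nabla\phi|_b^2\le C .
\]
So \eqref{E2} gives $0\le-cH+C/(t-\tau/4)$. As $G\le H^{n\alpha}$, the maximum of $Q$ is bounded. Together with Step 2, this gives $c\le\kappa_i\le C$ for $t\ge\tau/2$.

\medskip\noindent\textbf{Step 4. Higher regularity.}
Near the boundary use Fermi coordinates, in which the support is $\{z=0\}$ and $N=-\partial_z$. On balls of fixed size, the solution is a graph with bounded $f_t$ and $D^2f$, and
\[
f_t=a\det(D^2f+B)^\alpha,\qquad f_z=0\ \text{ on }\{z=0\}.
\]
Here $a>0$ and $B$ are smooth functions of $(x,f,Df)$, and $D^2f+B$ is uniformly positive. The function $f_t$ solves a linear uniformly parabolic equation with bounded coefficients and the same Neumann condition. By even reflection and the Krylov--Safonov estimate, it is H\"older continuous.

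At each time, $\det(D^2f+B)^{1/n}$ is therefore H\"older continuous. After freezing $B$, the interior and Neumann $C^{2,\gamma}$ estimates for concave uniformly elliptic equations \cite{CC,LiZ} apply. Interpolation with the bound on $f_t$ makes $D^2f$ H\"older continuous in time, and Schauder theory \cite{Lie} gives the remaining bounds. The interior is treated in the same way.

For closed solutions, omit Step 1 and take $P=g$ and $\phi=\frac12|X-p|^2$.
\end{proof}

\subsection{Contraction to one point}

Put $\Omega_\infty=\bigcap_t\Omega_t$ and $\Gamma_\infty=\bigcap_t\Gamma_t$. The latter set is nonempty and connected.

\begin{proposition}\label{prop:contr}
For every $\alpha>0$ we have $V\to0$ as $t\to T$. If $n\le3$ or $\alpha>\frac13$, then $\Omega_\infty$ is a single point of $S$.
\end{proposition}

\begin{proof}
If $V\not\to0$, then $\Omega_\infty$ contains a ball. By Lemma \ref{lem:weight} and Proposition \ref{prop:reg}, $M_t$ converges smoothly to a strictly convex hypersurface. No interior point of the limit lies on $S$, because near such a point $\nu$ would be close to $N$ and the flow would move away from $S$. So the flow extends beyond $T$, a contradiction.

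Suppose now that the affine span $F$ of $\Omega_\infty$ has dimension $k$ with $1\le k\le n$. The relative interior of $\Omega_\infty$ then lies in $\cD$.

We first show that $\Omega_\infty=\conv\Gamma_\infty$. If not, there is a smooth uniformly convex function $\eta$ that is positive at some $x_0\in\Omega_\infty$ and negative on $\Gamma_t$ for $t\ge t_0$. It satisfies $\cL\eta\le C-c\tr b$, which is negative where $\kappa_1$ is small. For small $\eps$, Lemma \ref{lem:super} therefore gives $\kappa_1^\omega\ge\eps\eta$ for $t\ge t_0$. Thus $\partial\Omega_t$ has principal curvatures at least $c$ in a fixed ball about $x_0$. Take a short segment of $\Omega_\infty$ near $x_0$, and let $x$ be the point of $\partial\Omega_t$ nearest to its midpoint $m$. Both endpoints $x'$ satisfy $\ip{x-x'}{\nu(x)}\ge c|x-x'|^2$. Adding these inequalities gives $|x-m|\ge c$, contrary to $V\to0$.

A connected subset of $S$ that lies in a line is a point. Hence $k\ge2$.

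Let $n\le3$, and let $\eps\to0$ be the largest distance from $F$ of a point of $\Omega_t$. Fix a $k$-ball whose double lies in the relative interior of $\Omega_\infty$, and consider the part of $M_t$ that projects onto it. By convexity, the normals there have $F$-component $O(\eps)$, so the integral of $K$ over this part is at most $C\eps^k$. The cross-sections have diameter at least $c\eps$ and dimension $n+1-k\le2$, so the area of this part is at least $c\eps^{n-k}$. Thus $\min K\le C\eps^{2k-n}\to0$, a contradiction.

Let $\alpha>\frac13$, that is, $q<2$. Let $x_0$ maximize the function $\phi$ of Lemma \ref{lem:weight} on $\Omega_\infty$. Then $\xi_0=D\phi(x_0)\ne0$, and by strict convexity $x_0$ is the only point of $\Omega_\infty$ with outer normal $\xi_0$. Either $x_0\notin S$ or $\ip{\xi_0}{N(x_0)}<0$. In both cases \eqref{cone} shows that $U_t$ contains a fixed cap about $\xi_0/|\xi_0|$ for all $t$ near $T$.

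Take $p$ in the relative interior of $\Omega_\infty$, so that $c|\xi_F|\le u_p\le C$, where $\xi_F$ is the $F$-component of $\xi$. Let $\Psi'(u)=u^{-q-1}$. Since $q<2\le k$, the integral $\int_{\Sph^n}\Psi(u_p)$ is bounded below. By Lemma \ref{lem:holder} its derivative in $s$ is at most $-c$. This is impossible, because $s\to\infty$.
\end{proof}

\section{Entropy and eccentricity bounds}\label{sec:ecc}

From now on the origin is a point of $\Gamma_\infty$. We put $e=-N(0)$, $z=\ip xe$, $\xi_z=\ip\xi e$ and $\Sph^n_+=\{\xi_z\ge0\}$. Let $\|\xi\|$ be the width of $\Omega_t$ in the direction $\xi$, and let $a_1\ge\dots\ge a_{n+1}$ be the semiaxes of its John ellipsoid. Then $d$, $r$, $V$ and $\|\xi\|$ are comparable to $a_1$, $a_{n+1}$, $\prod a_i$ and $\max_ia_i|\xi_i|$, where $\xi_i$ are the components along the axes. The support function about the John center $p_J$ is comparable to $\|\xi\|$. By John's theorem, nested convex bodies of comparable volume have comparable widths in every direction.

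\subsection{The Gauss image}

Put $\beta=\max_{\Gamma_t}|N+e|$, so that $\beta\le Cd$.

\begin{lemma}\label{lem:band}
If $d$ is small, then
\begin{equation}\label{gauss}
\{\xi_z>\beta\}\subset U_t\subset\{\xi_z\ge-\beta\},\qquad\beta\|e\|\le Ca_1a_2 .
\end{equation}
If $q<2$, then
\begin{equation}\label{band}
\int_{\{|\xi_z|\le\beta\}}\|\xi\|^{-q}\le Cd^\gamma\int_{\Sph^n}\|\xi\|^{-q}.
\end{equation}
For arbitrary $q$, \eqref{band} holds with $C$ depending also on an upper bound for $\ecc$.
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{cone}. For the second, note that $\partial U_t\subset\{|\xi_z|\le\beta\}$ and $-e\notin U_t$.

Let $x$ be a point of $\Gamma_t$ farthest from the origin, so that $\beta\le C|x|$. As $\Gamma_t$ is connected, it contains a point of norm $|x|/2$. By uniform convexity, each of the three points $0$, $x$ and this one has distance at least $c|x|^2$ from the segment joining the other two. But $\Omega_t$ lies within $Ca_2$ of a line $\R v$ with $|v|=1$. Hence $|x|^2\le Ca_2$, and
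\[
|x|\,|\ip ve|\le\ip xe+Ca_2\le Ca_2 .
\]
Since $\|e\|\le C(a_1|\ip ve|+a_2)$, this proves \eqref{gauss}.

If $q\le0$ or $\ecc$ is bounded, the integrand in \eqref{band} is at most a constant times its mean, and the claim is clear. Let $0<q<2$. The set $\{\|\xi\|\le Ca_2\}$ has measure at least $ca_2/a_1$, so the full integral is at least $ca_2^{1-q}/a_1$. The set $\{\|\xi\|\le\sigma\}$ has measure at most $C\sigma^2/(a_1a_2)$, so it contributes at most $C\sigma^{2-q}/(a_1a_2)$. For $\sigma=a_2\sqrt d$, this is a fraction $Cd^{1-q/2}$ of the total.

If $\xi$ lies in the band and $\|\xi\|\ge\sigma$, then $\|\cdot\|$ changes by a bounded factor along the meridian through $\xi$, up to latitude $\varphi_0=c\min\{1,\sigma/\|e\|\}$. So these points contribute a fraction at most $C\beta/\varphi_0$, and $\beta/\varphi_0\le C\sqrt d$ by \eqref{gauss}.
\end{proof}

\subsection{Almost monotonicity of the entropy}

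For $Y\subset\Sph^n$ put
\[
\cM(f;Y)=-\frac1q\log\Big(\frac1{|Y|}\int_Yf^{-q}\Big),
\]
which for $q=0$ means the average of $\log f$. The normalized entropy is
\[
\cE(t)=s(t)+\sup_{p\in\operatorname{int}\Omega_t}\cM(u_p;\Sph^n_+).
\]
Clearly $|\cE|\le\log\ecc+C$.

Let $q<n+1$. Take $\theta_1=\frac1{n+1}+c$, $\theta_{n+1}=\frac1{n+1}-c$, and $\theta_i=\frac1{n+1}$ otherwise, with $c>0$ so small that all $q\theta_i<1$. Then $u_{p_J}\ge C^{-1}\prod_i(a_i|\xi_i|)^{\theta_i}$, and therefore
\begin{equation}\label{static}
s+\cM(u_{p_J};Y)\ge c\log\ecc-C\qquad\text{for }Y=\Sph^n_+\text{ and }Y=\Sph^n .
\end{equation}
For $q=n+1$ this holds with $c=0$, since the polar body of $\Omega_t-p_J$ has volume at most $C/V$.

Let $q>n+1$. Integrating over $\{\|\xi\|\le Cr\}$ gives $\int_{\Sph^n_+}u_p^{-q}\ge c\,r^{n+1-q}/V$ for every $p$. Since $V\ge c\,dr^n$, it follows that
\begin{equation}\label{static2}
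\cE\le C-c\log\ecc .
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $t_1<t_2$ with $s(t_2)\le s(t_1)+1$, and let $d=d(t_1)$ be small. If $\alpha>\frac13$, then
\[
\cE(t_2)\le\cE(t_1)+Cd^\gamma .
\]
For arbitrary $\alpha>0$ the same holds with constants depending also on an upper bound for $\ecc(t_1)$.
\end{proposition}

\begin{proof}
The widths are comparable throughout $[t_1,t_2]$. Let $\beta=\beta(t_1)$ and $\delta=d^{\gamma/(1+|q|)}$, with $\gamma$ from \eqref{band}. Choose $p'$ that realizes $\cE(t_2)$ up to an error $\delta$, and put $p=(1-\delta)p'+\delta p_J(t_2)$. At time $t_2$ we have $u_p\ge(1-\delta)u_{p'}$, so $p$ realizes $\cE(t_2)$ up to $C\delta$. On $[t_1,t_2]$ we have $c\delta\|\xi\|\le u_p\le\|\xi\|$.

By \eqref{band}, the band $\{|\xi_z|\le\beta\}$ carries at most a fraction $C\delta^{-|q|}d^\gamma=C\delta$ of $\int_{\Sph^n_+}u_p^{-q}$. Let $Y=\{\xi_z\ge-\beta\}$. It contains $U_t$, and it differs from $U_t$ and from $\Sph^n_+$ only within the band. Lemma \ref{lem:holder} gives
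\[
-\frac{\dd}{\dd s}\cM(u_p;Y)=\frac{\int_Yu_p^{-q-1}(-\partial_su_p)}{\int_Yu_p^{-q}}\ge\frac{\int_{U_t}u_p^{-q}}{\int_Yu_p^{-q}}\ge1-C\delta .
\]
If $q\ne0$, then $|\cM(u_p;Y)-\cM(u_p;\Sph^n_+)|\le C\delta$. If $q=0$, this difference is at most $C\beta^{1/2}\|\log(u_p/d)\|_{L^2}\le Cd^{1/2}|\log\delta|$. Integrating in $s$ proves the assertion.
\end{proof}

\begin{corollary}\label{cor:third}
If $\alpha>\frac13$, then $\ecc$ is bounded on $[0,T)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:contr}, $d\to0$. Proposition \ref{prop:entropy} then gives $\cE\le o(s)$, and \eqref{static} gives $\ecc=e^{o(s)}$. Hence $d\le C\ecc\,e^{-s}$ decays exponentially. The errors in Proposition \ref{prop:entropy} are therefore summable, so $\cE$ and $\ecc$ are bounded.
\end{proof}

\subsection{The range $\frac1{n+2}\le\alpha\le\frac13$}

We consider
\[
J=I\,V^{-\frac{n(1-\alpha)}{n+1}},
\]
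a power of the quantity used in \cite{And00,LWZ}. By H\"older's inequality,
\[
I=\int_{U_t}K^{\alpha-1}\le\Big(\int_{U_t}\frac{u_{p_J}}K\Big)^{1-\alpha}\Big(\int_{\Sph^n}u_{p_J}^{-q}\Big)^\alpha .
\]
Hence \eqref{static} gives
\begin{equation}\label{Jupper}
J\le C\ecc^{-c}\quad\text{if }\alpha>\tfrac1{n+2},\qquad J\le C\quad\text{if }\alpha=\tfrac1{n+2}.
\end{equation}

For convex bodies $W,W'$, let $\cA(W,W')$ be the smallest volume of their symmetric difference after both are dilated to unit volume and translated. This is a pseudometric. Figalli--Maggi--Pratelli \cite{FMP} proved that if $\frac12\le|W|/|W'|\le2$, then
\begin{equation}\label{FMP}
|W+W'|^{\frac1{n+1}}\ge\big(|W|^{\frac1{n+1}}+|W'|^{\frac1{n+1}}\big)\big(1+c_n\cA(W,W')^2\big).
\end{equation}
Let $\Xi(s)$ be the upper right metric derivative of $s\mapsto\Omega_t$ with respect to $\cA$. If $\int_s^{s+\ell}\Xi\le\frac12$, then the two bodies, normalized and translated, share at least half of their volume. Their widths are then comparable, with dimensional constants. So we can fix $\ell$ such that
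\begin{equation}\label{halve}
\int_s^{s+\ell}\Xi\le\frac12\quad\Longrightarrow\quad\text{$d$ and $d^2/r$ are at least halved on $[s,s+\ell]$.}
\end{equation}

\begin{proposition}\label{prop:J}
If $\alpha<1$, then
\[
\frac{\dd}{\dd s}\log J\ge c\,\Xi^2+\frac{(n+1)V}{I^2}\,\cB,\qquad\cB=\alpha\int_{\partial M_t}G\,b(\mu,\nabla G).
\]
\end{proposition}

\begin{proof}
Put $\mathcal Q=\int_{M_t}(HG^2-|\nabla G|_b^2)$. Since $Kb^{ij}$ is divergence free, \eqref{E2} and an integration by parts give
\[
\frac{\dd I}{\dd t}=-(1-\alpha)\mathcal Q+\cB .
\]
Extend $M_t$ slightly beyond $S$ to a compact strictly convex hypersurface $M'$, extend $G$ to $M'$, and define
\[
\Omega^\tau=\{x'\in\overline\cD:\ \ip{x'-x}{\nu(x)}\le-\tau G(x)\text{ for all }x\in M'\}.
\]
If the extension is small, the tangent plane of $M'$ at $x$ meets $\Omega_t$ at most in $x$. Hence $\Omega^0=\Omega_t$, and for small $\tau$ the free part of $\partial\Omega^\tau$ is the smooth envelope of the displaced planes. It moves with normal velocity $-G$, where $G$ is now a fixed function of the normal. In particular $\cA(\Omega^\tau,\Omega_{t+\tau})=o(\tau)$.

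Let $v(\tau)=|\Omega^\tau|$, so that $v'(0)=-I$. At $\tau=0$ the normal trajectories are tangent to $S$ along the boundary. Along them $\partial_\tau\nu=\nabla G$, so $\partial_\tau G=|\nabla G|_b^2$, while the area element changes at the rate $-HG$. Therefore $v''(0)=\mathcal Q$.

By definition, $\frac12(\Omega^0+\Omega^{2\tau})\subset\Omega^\tau$. Apply \eqref{FMP} and let $\tau\to0$. This gives
\[
\frac n{n+1}\frac{I^2}{V^2}-\frac{\mathcal Q}V\ge c\,\Xi^2\Big(\frac{\dd s}{\dd t}\Big)^2 .
\]
The left side, multiplied by $(1-\alpha)V/I$, equals $\frac{\dd}{\dd t}\log J-\cB/I$. Since $\dd s/\dd t=I/((n+1)V)$, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\frac1{n+2}\le\alpha\le\frac13$, and suppose that $\cD$ is a ball or that $n=2$. If $\alpha>\frac1{n+2}$, then $\ecc$ is bounded. If $\alpha=\frac1{n+2}$, then $d^2/r\to0$.
\end{proposition}

\begin{proof}
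It suffices to find a function $\vartheta\ge0$, integrable in $s$ near infinity, such that
\begin{equation}\label{Jmono}
\frac{\dd}{\dd s}\log J\ge c\,\Xi^2-C\vartheta .
\end{equation}
Indeed, $J$ is then bounded below, and \eqref{Jupper} bounds $\ecc$ when $\alpha>\frac1{n+2}$. When $\alpha=\frac1{n+2}$, \eqref{Jupper} gives $\int^\infty\Xi^2<\infty$, so \eqref{halve} applies for all large $s$.

In a ball, \eqref{B1} gives $h(v,\mu)=0$ for $v\in T\partial M$. So $\cB\ge0$ by \eqref{B3}, and we take $\vartheta=0$.

Now let $n=2$, and let $e_1$ be the unit tangent of $\partial M_t$. By Proposition \ref{prop:contr}, $d\to0$. We have $b(\mu,\mu)=h_{11}/K$ and $b(\mu,e_1)=A_{1\nu}/K$. Using \eqref{B3}, integrating by parts along $\partial M_t$, and applying \eqref{B4}, we find
\begin{align*}
\cB&=\alpha\int_{\partial M_t}K^{2\alpha-1}\Big(h_{11}A_{\nu\nu}+\frac\alpha{1-2\alpha}\,e_1(A_{1\nu})\Big)\\
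&=\frac\alpha{1-2\alpha}\int_{\partial M_t}K^{2\alpha-1}\Big(h_{11}\big[(1-3\alpha)A_{\nu\nu}+\alpha A_{11}\big]+\alpha\nabla^S_1A_{1\nu}\Big).
\end{align*}
As $\alpha\le\frac13$ and $K\ge c$, this gives $\cB\ge-C|\partial M_t|$. By the Gauss--Bonnet theorem on $\Gamma_t$ and on $M_t$,
\[
|\partial M_t|=\int_{\partial M_t}\ip X{h_{11}\nu+A_{11}N}\le4\pi d .
\]
Thus \eqref{Jmono} holds with
\[
\vartheta=\frac{d\,V}{I^2}=d\,V^{\frac{4\alpha-1}3}J^{-2}.
\]

We claim that $\liminf\vartheta=0$. Suppose instead that $I^2\le Cd\,V$ for all $t$ near $T$. Since $\int_{\Gamma_t}\ip N{-e}=\int_{M_t}\ip\nu e$, we have $|\Gamma_t|\le2|M_t|$. Hence $I\ge c|M_t|\ge ca_1a_2$. Our assumption then forces $a_2\le Ca_3$ and $I\le Ca_1a_2\le C|\partial\Omega_t|$. The area $|\partial\Omega_t|$ is nonincreasing, so
\begin{equation}\label{life}
T-t\ge\frac{cV}{a_1a_2}\ge ca_2 .
\end{equation}
The set $\{\xi\in\Sph^2_+:\|\xi\|\le Ca_2\}$ has measure at least $ca_2/a_1$. Replace each of its points by the direction of $\xi+2\beta e$. By \eqref{gauss} we obtain a set $Y$ with $|Y|\ge ca_2/a_1$, on which $\|\xi\|\le Ca_2$, and which lies in $U_{t'}$ for all $t'\ge t$. At these times $\int_YK^{-1}\le|M_{t'}|\le Ca_1a_2$, where the $a_i$ refer to time $t$. By Jensen's inequality, the mean of $G$ over $Y$ is at least $ca_1^{-2\alpha}$. The support function can decrease by at most $Ca_2$ on $Y$, so $T-t\le Ca_2a_1^{2\alpha}$. This contradicts \eqref{life} and proves the claim.

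Since $\alpha\ge\frac14$, \eqref{Jmono} gives, for $s_1\le s_2$,
\[
\log\frac{\vartheta(s_2)}{\vartheta(s_1)}\le\log\frac{d(s_2)}{d(s_1)}-2c\int_{s_1}^{s_2}\Xi^2+2C\int_{s_1}^{s_2}\vartheta .
\]
By \eqref{halve}, on each interval of length $\ell$ either $d$ is halved or $\int\Xi^2\ge1/(4\ell)$. So if $\vartheta(s_1)$ is small, then $\vartheta\le2\vartheta(s_1)$ on $[s_1,s_1+\ell]$, and $\vartheta(s_1+\ell)\le(1-c)\vartheta(s_1)$. By the claim, $\vartheta$ decays exponentially, and hence is integrable.
\end{proof}

\section{Convergence to a hemisphere or a half-ellipsoid}\label{sec:conv}

In this section $\alpha\ge\frac1{n+2}$, $B$ is the unit ball, and $d_H$ is the Hausdorff distance. A body is \emph{symmetric} if it is invariant under reflection in $\Pi=\{z=0\}$. A \emph{closed solution} is a family of smooth uniformly convex bodies whose boundaries move with speed $K^\alpha$.

An affine map $\Phi$, with linear part $\Phi'$, is \emph{admissible} if $\Phi(0)\in\Pi$ and $\Phi'$ is a positive multiple of the identity. When $\alpha=\frac1{n+2}$ we allow any invertible $\Phi'$ that preserves $\Pi$ and the ray $\R_+e$. Admissible maps preserve the equation $\partial_tX=-K^\alpha\nu$, up to reparametrization and multiplication of time by $m(\Phi)=|\det\Phi'|^{(1+n\alpha)/(n+1)}$. Put
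\[
\delta(\Phi)=\|\Phi'\|^2\,\|\Phi'^{-1}\| .
\]

\subsection{Comparison with closed solutions}

Let $u$ be the homogeneous support function of $\Omega_t$. Since $\Omega_t\subset\{z\ge0\}$, it is nondecreasing in $\xi_z$. Replacing $\xi_z$ by $|\xi_z|$ therefore gives the support function $\hat u$ of a symmetric body $\widehat\Omega_t\supset\Omega_t$. For small $d$, \eqref{gauss} gives $\hat u\le u+Cd^2$ on $U_t$. Consequently
\begin{equation}\label{hat}
x\in\overline\cD\ \text{ and }\ B_{2Cd^2}(x)\subset\widehat\Omega_t\quad\Longrightarrow\quad x\in\Omega_t\setminus M_t .
\end{equation}

\begin{lemma}\label{lem:shadow}
For each $R\ge1$ there are $\delta_0,C,\gamma>0$ with the following property. Let $\Phi$ be admissible, with $B_{1/R}\subset\Phi^{-1}\widehat\Omega_{t_1}\subset B_R$ and $\delta=\delta(\Phi)\le\delta_0$. Then there is a symmetric closed solution $W_\tau$ such that $t_1+m(\Phi)\tau<T$ and
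\[
d_H\big(\Phi^{-1}\widehat\Omega_{t_1+m(\Phi)\tau},W_\tau\big)\le C\delta^\gamma
\]
for $\tau=0$, and for as long as $W_\tau$ has inradius at least $1/R$.
\end{lemma}

\begin{proof}
We work in the coordinates $\Phi^{-1}x$, in a ball of radius $CR$. It corresponds to points with $|x|\le C\|\Phi'\|$, where $S$ has height $O(|x|^2)$ and $N=-e+O(|x|)$. In the new coordinates, $S$ therefore lies in $\{0\le z\le C\delta\}$, and $N$ becomes a positive multiple of a vector $\tilde N=-e+O(\delta)$.

Put $\eps=\delta^{1/3}$. Choose a smooth symmetric body $W_0$ with $\kappa_1\ge\eps$, within distance $C\eps$ of $\Phi^{-1}\widehat\Omega_{t_1}$. It can be obtained by intersecting all balls of radius $1/(2\eps)$ that contain this body, and smoothing. By Lemma \ref{lem:super}, $\kappa_1\ge\eps$ on $\partial W_\tau$ for all $\tau$. Apply Blaschke's rolling theorem to a boundary point and its mirror image. It shows that the outer normal $\xi$ at height $z$ satisfies $z\xi_z\ge\eps z^2$.

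With $\lambda_\pm=1\pm C\eps$, consider the closed solutions
\[
W^\pm_\tau=\lambda_\pm W_{\tau/\lambda_\pm^{1+n\alpha}}\mp\eps e .
\]
Since $\eps^2\gg\delta$, their outer normals satisfy
\[
\ip\xi{\tilde N}<0\ \text{ on }S\cap\partial W^+_\tau,\qquad\ip\xi{\tilde N}>0\ \text{ on }S\cap\partial W^-_\tau .
\]
The signs of these pairings are the same in the original coordinates.

By \eqref{hat}, at $\tau=0$ we have $\Omega\subset\operatorname{int}W^+$ and $W^-\cap\overline\cD\subset\Omega\setminus M$. These inclusions persist. A first contact in the interior of $M$ is excluded by the maximum principle. A contact of $\Omega$ with $\partial W^+$ on $S$ contradicts \eqref{cone}. At a contact of $W^-$ with $\partial M$ we would have $\nu=a\xi+a'N$ with $a,a'\ge0$, and then $\ip\nu N>0$. Since $V\to0$ as $t\to T$, the inner inclusion also shows that the flow exists on the stated interval.

The support points of $W^-$ in directions $\xi_z\ge0$ have height at least $\eps$, so they lie in the domain. On $\Sph^n_+$, the support function of $\Omega$ is thus between those of $W^-$ and $W^+$. Finally, comparison with small inscribed spheres gives $d_H(W_\tau,W_{\tau'})\le C|\tau-\tau'|^{1/(1+n\alpha)}$ while the inradius is bounded below. Hence $d_H(W^\pm_\tau,W_\tau)\le C\delta^\gamma$.
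\end{proof}

\subsection{Two properties of closed solutions}

The first is a uniform version of the known convergence theorems.

\begin{lemma}\label{lem:closed}
Given $R$ and $\eps>0$, there is $R'$ with the following property. For every symmetric closed solution with $B_{1/R}\subset W_0\subset B_R$, there are a time $\tau$ and an admissible $\Psi$ such that $W_\tau$ has inradius at least $1/R'$ and $d_H(\Psi^{-1}W_\tau,B)\le\eps$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac1{n+2}$. By \cite{And96,And00}, every convex body is the initial value of a unique solution that is smooth and uniformly convex for $\tau>0$, and this solution converges to an ellipsoid after rescaling. It depends continuously on the initial body, by comparison with dilates. The assertion follows from the Blaschke selection theorem.

Let $\alpha>\frac1{n+2}$. We use the following facts from \cite[Corollary 2.2, Proposition 2.7, Theorem 3.1, Lemmas 4.2--4.4]{AGN}. Along a closed solution, $s+\cM(u_p;\Sph^n)$ is nonincreasing for each fixed interior point $p$. Its supremum over $p$, the entropy, is bounded below, controls the eccentricity, and is strictly decreasing unless the solution is self-similar. On bodies whose inner and outer radii are bounded above and below, the entropy is continuous, and points that almost attain it are at a definite distance from the boundary.

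Suppose that the lemma fails. By the pigeonhole principle, after shifting time and rescaling, there are solutions $W^k$ with $|W^k_0|=1$ and uniformly bounded eccentricity whose entropy drops by $o(1)$ on $0\le s\le k$, and which violate the last assertion throughout this interval. Let $p_k$ attain the entropy at $s=k$. It almost attains the entropy at $s=0$, so $u_{p_k}(\cdot,0)\ge c$.

After a bounded interval in $s$ the diameter is less than $c/2$. From then on, \eqref{AB} bounds $G$ from below. By Proposition \ref{prop:reg}, a subsequence converges smoothly on some time interval. The limit has constant entropy, so it is self-similar, and it is a sphere by \cite{BCD}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
There are $\theta\in(0,\frac14)$ and $\eps_0,C>0$ with the following property. Let $\tau_*$ be the time at which the solution starting from $B$ has radius $\theta$. If $W_\tau$ is a symmetric closed solution with $d_H(W_0,B)\le\eps\le\eps_0$, then there is an admissible $\Psi$ with
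\[
\sup_B|\Psi-\operatorname{id}|\le C\eps,\qquad d_H\big(\Psi^{-1}(W_{\tau_*}/\theta),B\big)\le\eps/2 .
\]
\end{lemma}

\begin{proof}
Let $e^{-\sigma}$ be the radius of the solution starting from $B$, and let $1+f$ be the support function of $e^\sigma W_\tau$. Then
\[
\partial_\sigma f=1+f-\det\big(\nabla^2f+(1+f)\operatorname{Id}\big)^{-\alpha}.
\]
Fix $\ell>2$, and let $\eps_0$ be small in terms of $\ell$. Comparison with spheres gives $|f|\le C_\ell\eps$ on $[0,\ell]$. By \eqref{AB} and Proposition \ref{prop:reg}, the solution is uniformly convex and bounded in every $C^k$ on $[\frac12,\ell]$. So $f$ solves a linear uniformly parabolic equation with controlled coefficients. Schauder estimates give $\|f\|_{C^k}\le C_{k,\ell}\,\eps$ on $[1,\ell]$, and the constant at $\sigma=1$ is independent of $\ell$. Hence, in every $C^k$,
\[
\partial_\sigma f=\alpha(\Delta+n)f+f+O(C_\ell\eps^2).
\]

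On spherical harmonics of degree $j$, the linear operator has the eigenvalue $1+\alpha n-\alpha j(j+n-1)$. This is negative for $j\ge3$, and also for $j=2$ unless $\alpha=\frac1{n+2}$. By Duhamel's formula in a high Sobolev norm, the part of $f(\cdot,\ell)$ in these modes is at most $Ce^{-c\ell}\eps+C_\ell\eps^2$. The remaining part $f_0$ is even in $\xi_z$ and has size $C_\ell\eps$. Up to an error $C_\ell\eps^2$, $1+f_0$ is the support function of $\Psi B$ for an admissible $\Psi$ within $C_\ell\eps$ of the identity. Take $\ell$ large, $\theta=e^{-\ell}$, and then $\eps_0$ small.
\end{proof}

\subsection{The limit shape}

\begin{proposition}\label{prop:conv}
For each $R\ge1$ there is $\delta_*>0$ with the following property. Suppose that at some time $B_{1/R}\subset\Phi^{-1}\widehat\Omega_t\subset B_R$, for an admissible $\Phi$ with $\delta(\Phi)\le\delta_*$. Then the last conclusion of Theorem \ref{thmA} holds.
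\end{proposition}

\begin{proof}
\textbf{Step 1. Hausdorff convergence.}
By Lemmas \ref{lem:shadow} and \ref{lem:closed}, there are a time $t_1$ and an admissible $\Phi_1$ for which
\[
\eps_1=d_H(\Phi_1^{-1}\widehat\Omega_{t_1},B)\qquad\text{and}\qquad\delta_1=\delta(\Phi_1)
\]
are as small as we wish, provided that $\delta_*$ is small.

Given $t_j$ and $\Phi_j$, apply Lemma \ref{lem:shadow} with $R=2/\theta$, and then Lemma \ref{lem:linear}. This yields $\Psi_j$ within $C(\eps_j+\delta_j^\gamma)$ of the identity. Put $t_{j+1}=t_j+m(\Phi_j)\tau_*$ and $\Phi_{j+1}=\Phi_j\circ(\theta\Psi_j)$. Then
\[
\eps_{j+1}\le\tfrac12\eps_j+C\delta_j^\gamma,\qquad\delta_{j+1}\le\theta\big(1+C(\eps_j+\delta_j^\gamma)\big)^3\delta_j\le\tfrac12\delta_j .
\]
So the construction continues indefinitely, and $\eps_j$ and $\delta_j$ decay geometrically. It follows that $\theta^{-j}\Phi_j'$ converges to an invertible map $\Phi_\infty$. Hence $\Omega_t$ shrinks to the origin, and $t_j\to T$. The centers satisfy $\Phi_j(0)\to0$ and $\Phi_{j+1}(0)-\Phi_j(0)=o(\theta^j)$, so $\Phi_j(0)=o(\theta^j)$.

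Summing the time steps gives $(1+n\alpha)(T-t_j)/m(\Phi_j)\to1$. Between $t_j$ and $t_{j+1}$, the comparison solution is $o(1)$-close to the shrinking unit ball. Therefore
\[
\widehat\Omega_t/\varrho(t)\to E:=|\det\Phi_\infty|^{-\frac1{n+1}}\Phi_\infty B\qquad\text{as }t\to T .
\]
By \eqref{hat}, $\Omega_t/\varrho(t)\to E\cap\{z\ge0\}$. If $\alpha>\frac1{n+2}$, then $\Phi_\infty$ is a dilation and $E=B$.

\medskip\noindent\textbf{Step 2. Smooth convergence.}
For $t'$ near $T$ put $\eps=\varrho(t')$. Rescale the solution parabolically by $\eps^{-1}$, and shift $t'$ to time $0$. We obtain solutions in $\eps^{-1}\cD$ that converge, as $t'\to T$, to the homothetically shrinking half-ellipsoid. The function $\phi=\frac12|x|^2+2z$ satisfies hypothesis (ii) of Proposition \ref{prop:reg}. It remains to bound $G$ from below.

Fix a compact interval $[0,\tau]$ within the lifespan of the limit, and let $Z$ be as in \eqref{AB}, with $p=0$. By Step 1 and \eqref{gauss}, $Z\ge u_0\ge c$ on this interval. By \eqref{B3},
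\[
\nabla_\mu(Z-\sqrt\eps\,\phi)\ge\sqrt\eps-C\eps>0 .
\]
In the interior, since $H\tr b\ge n^2$,
\[
\cL(Z-\sqrt\eps\,\phi)\ge cH+\sqrt\eps\,(\tr b-C)\ge c\,\eps^{1/4}-C\sqrt\eps>0 .
\]
Hence $Z\ge\min u_0(\cdot,0)-C\sqrt\eps$. Choose $\tau$ so that, on a final subinterval, the limit has diameter less than a quarter of the shortest semiaxis of $E$. On that subinterval $G\ge c$. Proposition \ref{prop:reg} now bounds the curvature of $M_t/\varrho(t)$ and all its derivatives as $t\to T$. So the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertions are contained in Section \ref{sec:prelim} and Proposition \ref{prop:contr}. Assume (a), (b) or (c).

If $\alpha>\frac1{n+2}$, then $\ecc$ is bounded by Corollary \ref{cor:third} and Proposition \ref{prop:small}, and so $d\to0$. Apply Proposition \ref{prop:conv} at a late time, with $\Phi$ a dilation by $d$ followed by the translation to the John center of $\widehat\Omega_t$. For this map $\delta(\Phi)=d$.

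If $\alpha=\frac1{n+2}$, then $d^2/r\to0$ by Proposition \ref{prop:small}. The John ellipsoid of $\widehat\Omega_t$ is symmetric, so it equals $\Phi B$ for an admissible $\Phi$ with $\delta(\Phi)\le Cd^2/r$. Proposition \ref{prop:conv} applies with $R=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion of (i) is Proposition \ref{prop:conv} at $t=0$, with the dilation just used.

To construct examples, take half of a symmetric ellipsoid $E_0$, scale it by a small factor, and map it into $\overline\cD$ by Fermi coordinates at a point of $S$. The image is a strictly convex free boundary hypersurface. If $\alpha=\frac1{n+2}$, we can start the iteration in Proposition \ref{prop:conv} at $t=0$, with $\eps_1$ and $\delta_1$ arbitrarily small. The limit is then arbitrarily close in shape to $E_0$. This completes (i).

For (ii) we have $q>n+1$. Fix $R'>R$, and take an example as above with $\ecc(0)>R'$ and with $d(0)$ small in terms of $R'$. Suppose that $\ecc(t_2)=R$ at some time, and let $t_1<t_2$ be the last earlier time at which $\ecc=R'$. On $[t_1,t_2]$ we have $\ecc\le R'$, and hence $d\le CR'd(0)e^{-(s-s(0))}$. Summing the errors in Proposition \ref{prop:entropy} gives $\cE(t_2)\le\cE(t_1)+1$. By \eqref{static2},
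\[
-\log R-C\le\cE(t_2)\le C-c\log R' .
\]
This is impossible when $R'$ is large.
\end{proof}

\end{document}
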